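\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}

\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\pe}{\psi_E}

\title{A short proof of empirical Bernstein in smooth Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martinez-Taboada and Ramdas obtained a dimension-free empirical Bernstein
inequality in 2-smooth separable Banach spaces from a supermartingale built on
$\cosh\|\cdot\|$. Their proof discretizes the process, smooths the norm, and
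controls a Taylor remainder by a delicate numerical inequality. We give a
self-contained proof of about one page that has none of these steps. It rests on
one pointwise bound: a tangent plane of $\cosh\|\cdot\|$ lies above the function
once the latter is discounted by the empirical Bernstein penalty. Convexity
reduces this bound to two points on the real line. The same proof allows any
predictable estimator of the mean and any weights below one, and it replaces the
scale $4B$ by the scale $2B$ of the scalar theory.
\end{abstract}

\section{Introduction}

A confidence set for the mean of bounded observations should be small when the
observations vary little. Bernstein's inequality achieves this only if the
variance is known. Empirical Bernstein inequalities
\cite{audibert,maurer,howard,wsr} measure the variation from the data instead.
For real observations, the versions in \cite{howard,wsr} come from an
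exponential supermartingale that can be verified in a few lines.

Martinez-Taboada and Ramdas \cite{mtr} extended this construction to 2-smooth
Banach spaces, the setting of Pinelis' Hoeffding and Bernstein inequalities
\cite{pinelis}. Their bound does not involve the dimension, and its leading term
agrees with the one available when the variance is known. The supermartingale
looks much like its scalar counterpart, but its verification takes many pages
and eight auxiliary lemmas. This paper shows that the scalar argument itself
carries over to Banach spaces.

\subsection{Our contributions}

We give a new proof of the main theorem of \cite{mtr}, restated below as
Theorem~\ref{thm:mtr}. Let $\pe(\lambda)=-\log(1-\lambda)-\lambda$. We show that
every point $a$ of a $(2,D)$-smooth space has a continuous affine function $T_a$
such that
\[
  e^{-\pe(D\|x-a\|)}\cosh\|x\|\;\le\;T_a(x)\;\le\;\cosh\|x\|,
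\]
where the left inequality requires $D\|x-a\|<1$ (Lemma~\ref{lem:tangent}).
Affine functions commute with expectations. The supermartingale property
therefore follows from the left inequality at the new position of the martingale
and the right inequality at its previous position.

The proof uses a norming functional, the power series of $\log$ and $\cosh$, and
convexity in one real variable. It never differentiates the norm or approximates
the process, and it invokes no result of \cite{mtr} or \cite{pinelis}. Several
hypotheses of Theorem~\ref{thm:mtr} turn out to play no role, so we prove the
more general Theorem~\ref{thm:main} at no extra cost.

\subsection{Related Work}

The closest work is \cite{mtr}, and we know of no other proof of its main
theorem. The process is theirs, as is the choice of the shifted point $A_t$ in
Step~3 below. The use of $\cosh$ of the norm is due to Pinelis \cite{pinelis}.
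The other ingredients also have precedents, listed next. What we add is their
combination into Lemma~\ref{lem:tangent} and the resulting proof.

\subsubsection*{Scalar empirical Bernstein inequalities}
Our template is the proof of \cite{howard}, Theorem~4, which was extended to
predictable weights in \cite{wsr}, Theorem~2. It relies on an inequality of Fan,
Grama and Liu \cite{fan}, Proposition~4.1. Lemma~\ref{lem:psi} is that inequality
split into two parts.

\subsubsection*{Reduction to collinear vectors}
In Hilbert spaces, McMahan and Orabona \cite{mcmahan} showed that for suitable
radial potentials the worst increment is parallel to the current position.
Orabona and P\'al \cite{orabona} used this to lift coin-betting guarantees from
the line. The endpoint argument in Step~2 is this idea. Ju\v{s}kevi\v{c}ius and
\v{S}ileikis \cite{juskevicius} recently used the same device to bound a radial
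function on a Euclidean ball by an affine one.

\subsubsection*{Martingales in smooth spaces}
First-order bounds for the squared norm such as Lemma~\ref{lem:smooth} are
classical; see \cite{xu} and \cite{rosenthal}, Lemma~1. We include a direct proof
because the exact constant $D^2$ matters here. Ding, Lee and Peres \cite{ding},
Section~4, use norming functionals to compare martingales in smooth spaces with
planar ones, following the Hilbert space reduction of \cite{ks}.

\subsection{Paper outline}

Section~\ref{sec:prelim} fixes the setting. Section~\ref{sec:existing} recalls
the scalar argument and the theorem of \cite{mtr}. Section~\ref{sec:main} states
our version and deduces theirs from it. Section~\ref{sec:proof} contains the
proof, and Section~\ref{sec:conclusion} closes with brief remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Nonnegative supermartingales and conditioning}

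Fix a filtration $(\F_t)_{t\ge0}$ to which the observations $X_1,X_2,\ldots$ are
adapted, and write $\E_t=\E[\,\cdot\mid\F_t]$. A sequence is \emph{predictable}
if its term of index $t$ is $\F_{t-1}$-measurable. Relations between random
variables hold almost surely. We use two standard facts, the first of them only
for Corollary~\ref{cor:ball}.

\begin{fact}[Ville's inequality \cite{ville}]\label{fact:ville}
A nonnegative supermartingale $(S_t)_{t\ge0}$ with $S_0=1$ satisfies
$\Pb(\exists t: S_t\ge1/\alpha)\le\alpha$ for all $\alpha\in(0,1)$.
\end{fact}

\begin{fact}[Disintegration; \cite{kallenberg}, Theorems 6.3 and 6.4]
\label{fact:rcd}
A random element $X$ of a separable Banach space has a regular conditional law
$P_\omega$ given $\F_{t-1}$. If $W$ is an $\F_{t-1}$-measurable random element
and $f$ is measurable, with $f(W,X)$ nonnegative or integrable, then
$\E_{t-1}[f(W,X)](\omega)=\int f(W(\omega),x)\,P_\omega(dx)$ for almost every
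$\omega$.
\end{fact}

In particular, if $X$ is integrable, then $P_\omega$ has mean
$\E_{t-1}[X](\omega)$ for almost every $\omega$. To see this, apply
Fact~\ref{fact:rcd} to a countable separating family of continuous linear
functionals.

\subsection{2-smooth Banach spaces}

\begin{definition}
A Banach space $(\X,\|\cdot\|)$ is \emph{$(2,D)$-smooth}, where $D>0$, if
\begin{equation}\label{eq:smooth}
  \|x+y\|^2+\|x-y\|^2\le2\|x\|^2+2D^2\|y\|^2
  \qquad\text{for all }x,y\in\X.
\end{equation}
\end{definition}

As in \cite{mtr}, $\X$ always denotes a nonzero separable $(2,D)$-smooth Banach
space. A complex space is regarded as a real one. The case $x=0$ of
\eqref{eq:smooth} gives $D\ge1$. By the Hahn--Banach theorem, every $a\in\X$ has
a \emph{norming functional}, that is, a linear map $\ell:\X\to\R$ with
\[
  \ell(a)=\|a\|,\qquad |\ell(x)|\le\|x\|\quad\text{for all }x\in\X.
\]
For $a=0$ one may take $\ell=0$.

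\section{Existing empirical Bernstein supermartingales}\label{sec:existing}

This section gives context. None of its arguments is used in
Section~\ref{sec:proof}.

\subsection{The scalar argument}

Let $M$ be a real martingale and $A$ a predictable sequence with $|M_t-A_t|<1$.
The proof in \cite{howard,wsr} can be written as
\begin{equation}\label{eq:scalar}
  \E_{t-1}\big[e^{-\pe(|M_t-A_t|)}e^{M_t}\big]
  \le\E_{t-1}\big[e^{A_t}(1+M_t-A_t)\big]
  =e^{A_t}(1+M_{t-1}-A_t)\le e^{M_{t-1}}.
\end{equation}
The two middle expressions involve the tangent line of $\exp$ at $A_t$. This line
lies above the discounted exponential and below the exponential itself. Our proof
repeats \eqref{eq:scalar} with $\cosh\|\cdot\|$ in place of $\exp$.

\subsection{Martinez-Taboada and Ramdas' supermartingale}

\begin{theorem}[\cite{mtr}, Theorem 1]\label{thm:mtr}
Suppose that $X_1,X_2,\ldots$ take values in $\X$, with $\E_{t-1}X_t=\mu$ and
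$\|X_t\|\le B$ for all $t\ge1$. Given predictable weights $\lambda_t\in(0,0.8]$,
put $\bar\mu_0=0$ and
$\bar\mu_t=\sum_{i\le t}\lambda_iX_i\big/\sum_{i\le t}\lambda_i$. Then
\[
  \cosh\left(\left\|\sum_{i=1}^t\lambda_i\frac{X_i-\mu}{4BD}\right\|\right)
  \exp\left(-\sum_{i=1}^t\frac{\pe(\lambda_i)}{(4B)^2}
  \|X_i-\bar\mu_{i-1}\|^2\right)
\]
is a nonnegative supermartingale.
\end{theorem}

The proof in \cite{mtr} first passes to finitely valued variables and replaces
the norm by a Gaussian smoothing. It then expands the product of the two factors
to second order. The remainder is handled by an inequality in three variables
(their Lemma~6), which is established by following series coefficients up to
degree seven and is the source of the threshold $0.8$. The drift term is computed
from the fact that $\bar\mu_{t-1}-\mu$ is parallel to the martingale. Their
separate proof for Hilbert spaces avoids the approximations, but it keeps Lemma~6
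and adds a case analysis at the zeros of the norm.

\section{Empirical Bernstein with an arbitrary predictable center}
\label{sec:main}

We prove Theorem~\ref{thm:mtr} in the following form.

\begin{theorem}\label{thm:main}
Suppose that $X_1,X_2,\ldots$ are integrable and take values in $\X$, with
$\E_{t-1}X_t=\mu$. Let $c>0$. For each $t\ge1$, let $\lambda_t\in[0,1)$ and
$\hat\mu_{t-1}\in\X$ be $\F_{t-1}$-measurable, and assume that
$\|X_t-\hat\mu_{t-1}\|\le c$. Then
\[
  S_t=\cosh\left(\left\|\sum_{i=1}^t\lambda_i\frac{X_i-\mu}{cD}\right\|\right)
  \exp\left(-\sum_{i=1}^t\frac{\pe(\lambda_i)}{c^2}
  \|X_i-\hat\mu_{i-1}\|^2\right)
\]
is a nonnegative supermartingale with $S_0=1$.
\end{theorem}

Theorem~\ref{thm:mtr} is the case $\hat\mu_t=\bar\mu_t$ and $c=4B$. Indeed,
$\bar\mu_{t-1}$ is either zero or a convex combination of past observations, so
$\|X_t-\bar\mu_{t-1}\|\le2B\le4B$.

Ville's inequality turns the supermartingale into confidence balls; the
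derivation is in Appendix~\ref{app:cor}.

\begin{corollary}\label{cor:ball}
In the setting of Theorem~\ref{thm:main}, suppose that $\lambda_1>0$ and fix
$\alpha\in(0,1)$. With probability at least $1-\alpha$, every $t\ge1$ satisfies
\[
  \left\|\frac{\sum_{i=1}^t\lambda_iX_i}{\sum_{i=1}^t\lambda_i}-\mu\right\|
  \le D\,\frac{\frac1c\sum_{i=1}^t\pe(\lambda_i)\|X_i-\hat\mu_{i-1}\|^2
  +c\log\frac2\alpha}{\sum_{i=1}^t\lambda_i}.
\]
\end{corollary}

If $\|X_t\|\le B$, one may take $c=2B$ with any predictable estimator of norm at
most $B$. For $\X=\R$ this is exactly the interval of \cite{wsr}. To compare with
\cite{mtr}, take weights $\lambda_i$ as in Theorem~\ref{thm:mtr}, and apply
Corollary~\ref{cor:ball} with $c=2B$, $\hat\mu_t=\bar\mu_t$ and weights
$\lambda_i/2$. The result is the ball of \cite{mtr}, Corollary~1, with each
$\pe(\lambda_i)$ replaced by $4\pe(\lambda_i/2)$. By Lemma~\ref{lem:psi}(ii)
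below, the radius is never larger. At $\lambda_i=0.8$ the coefficient drops from
about $0.81$ to about $0.44$, while the two agree to leading order as
$\lambda_i\to0$.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We record two auxiliary inequalities, combine them into the tangent bound, and
then take a conditional expectation. The two auxiliary lemmas are proved in a few
lines in Appendix~\ref{app:aux}.

\subsubsection*{Step 1: Two auxiliary inequalities}

The first concerns $\pe$.

\begin{lemma}\label{lem:psi}
\textup{(i)} If $|v|<1$, then $e^v\le e^{\pe(|v|)}(1+v)$.
\textup{(ii)} If $\lambda\in[0,1)$ and $z\in[0,1]$, then
$\pe(\lambda z)\le\pe(\lambda)z^2$.
\end{lemma}

The second replaces the Hilbert space expansion of $\|a+h\|^2$.

\begin{lemma}\label{lem:smooth}
If $\ell$ is a norming functional of $a\in\X$, then
\[
  \|a+h\|^2\le\|a\|^2+2\|a\|\,\ell(h)+D^2\|h\|^2
  \qquad\text{for all }h\in\X.
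\]
\end{lemma}

\subsubsection*{Step 2: Bounding $\cosh\|\cdot\|$ by its tangent plane}

\begin{lemma}\label{lem:tangent}
Let $\ell$ be a norming functional of $a\in\X$, and put
$T_a(x)=\cosh\|a\|+\ell(x-a)\sinh\|a\|$. Then
\begin{align}
  T_a(x)&\le\cosh\|x\| &&\text{for all }x\in\X,\label{eq:below}\\
  e^{-\pe(D\|x-a\|)}\cosh\|x\|&\le T_a(x)
  &&\text{whenever }D\|x-a\|<1.\label{eq:above}
\end{align}
\end{lemma}

\begin{proof}
Write $s=\|a\|$. Since $\ell(x-a)\le\|x\|-s$ and $\cosh$ is convex,
\[
  T_a(x)\le\cosh s+(\|x\|-s)\sinh s\le\cosh\|x\|,
\]
which is \eqref{eq:below}.

Now let $r=D\|x-a\|<1$. Lemma~\ref{lem:smooth} gives
$\|x\|^2\le s^2+2s\,\ell(x-a)+r^2$, and $|\ell(x-a)|\le r$ because $D\ge1$. Hence
\eqref{eq:above} follows once we show that
\begin{equation}\label{eq:line}
  \cosh\sqrt{s^2+2su+r^2}\le e^{\pe(r)}(\cosh s+u\sinh s)
  \qquad\text{for all }u\in[-r,r].
\end{equation}
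The radicand is nonnegative and affine in $u$, and
$\cosh\sqrt y=\sum_{k\ge0}y^k/(2k)!$ is convex on $[0,\infty)$. So the left side
of \eqref{eq:line} is convex in $u$, while the right side is affine. It is
therefore enough to check $u=\pm r$. There the radicand equals $(s+u)^2$, and
Lemma~\ref{lem:psi}(i) with $v=u$ and $v=-u$ gives
\[
  \cosh(s+u)=\frac{e^se^u+e^{-s}e^{-u}}2
  \le e^{\pe(r)}\,\frac{e^s(1+u)+e^{-s}(1-u)}2
  =e^{\pe(r)}(\cosh s+u\sinh s).\qedhere
\]
\end{proof}

\subsubsection*{Step 3: Taking the conditional expectation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $M_0=0$ and, for $t\ge1$,
\[
  M_t=\sum_{i=1}^t\lambda_i\frac{X_i-\mu}{cD},\qquad
  A_t=M_{t-1}+\lambda_t\frac{\hat\mu_{t-1}-\mu}{cD},\qquad
  z_t=\frac{\|X_t-\hat\mu_{t-1}\|}{c}\in[0,1].
\]
Then $D\|M_t-A_t\|=\lambda_tz_t<1$, and $\pe(\lambda_tz_t)\le\pe(\lambda_t)z_t^2$
by Lemma~\ref{lem:psi}(ii).

Compute $\E_{t-1}$ by integrating against the regular conditional law of $X_t$
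(Fact~\ref{fact:rcd}). In this integral $M_{t-1}$, $\lambda_t$, $\hat\mu_{t-1}$
and $A_t$ are constants, and $M_t$ has mean $M_{t-1}$. Any norming functional of
$A_t$ then makes $T_{A_t}$ a fixed continuous affine function, so no measurable
selection is needed. Using \eqref{eq:above} and then \eqref{eq:below},
\[
  \E_{t-1}\big[e^{-\pe(\lambda_t)z_t^2}\cosh\|M_t\|\big]
  \le\E_{t-1}\big[T_{A_t}(M_t)\big]
  =T_{A_t}(M_{t-1})\le\cosh\|M_{t-1}\|.
\]
Multiplying by the $\F_{t-1}$-measurable factor
$\exp(-\sum_{i<t}\pe(\lambda_i)z_i^2)$ gives $\E_{t-1}S_t\le S_{t-1}$. Finally,
$S_t\ge0$ and $S_0=1$, so $\E S_t\le1$ and the process is integrable.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

\subsection{Summary}

The empirical Bernstein supermartingale in a 2-smooth Banach space follows from
the same tangent argument as on the real line. The geometry of the space enters
only through Lemma~\ref{lem:smooth}, and the convexity of $\cosh\sqrt y$ leaves
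two scalar cases to check. The weighted mean, the threshold $0.8$ and the scale
$4B$ in Theorem~\ref{thm:mtr} are not needed.

\subsection{Future work}

For $\X=\R$ and $D=1$, the discount in \eqref{eq:above} is optimal: with $x=a-r$,
the ratio $T_a(x)/\cosh x$ tends to $(1-r)e^r=e^{-\pe(r)}$ as $a\to\infty$. For
$D>1$, the bound $|\ell(x-a)|\le r$ gives away a factor $D$. It would be
interesting to know how much of this can be recovered in the lower order terms of
the radius.

\appendix

\section{Proofs of the auxiliary lemmas}\label{app:aux}

\subsection{Proof of Lemma~\ref{lem:psi}}

We have $\pe(\lambda)=\sum_{k\ge2}\lambda^k/k$. Part (i) follows from
$v-\log(1+v)=\sum_{k\ge2}(-v)^k/k\le\pe(|v|)$. Part (ii) follows from
$z^k\le z^2$ for $k\ge2$.\qed

\subsection{Proof of Lemma~\ref{lem:smooth}}

Let $R(h)=\|a+h\|^2-\|a\|^2-2\|a\|\,\ell(h)$. Then $R(0)=0$, and $R\ge0$ because
$\|a+h\|^2\ge\ell(a+h)^2=(\|a\|+\ell(h))^2$. Since $\ell$ is linear,
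\eqref{eq:smooth} with $x=a+g$ and $y=h$ reads
\[
  R(g+h)+R(g-h)\le2R(g)+2D^2\|h\|^2.
\]
Taking $g=0$ shows that $K=\sup_{h\ne0}R(h)/\|h\|^2$ is finite. Taking $g=h$
gives $R(2h)\le(2K+2D^2)\|h\|^2$ for all $h$, so that $4K\le2K+2D^2$. Hence
$K\le D^2$.\qed

\section{Proof of Corollary~\ref{cor:ball}}\label{app:cor}

By Theorem~\ref{thm:main} and Fact~\ref{fact:ville}, with probability at least
$1-\alpha$ we have $S_t<1/\alpha$ for all $t$. Since $\cosh y\ge e^y/2$, on this
event
\[
  \|M_t\|\le\sum_{i=1}^t\pe(\lambda_i)z_i^2+\log\frac2\alpha
\]
in the notation of Step~3. Multiply both sides by
$cD/\sum_{i=1}^t\lambda_i$.\qed

\end{document}
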